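\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Salem numbers and the symmetry of dynamical degrees]{Salem numbers and the symmetry of dynamical degrees in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective holomorphic selfmap of a compact K\"ahler manifold whose first dynamical degree $\lambda$ is a Salem number. If $\lambda$ occurs $r$ times among the ratios $\lambda_p(f)/\lambda_{p-1}(f)$, we show that $r$ other ratios are multiplicatively symmetric about $1/\lambda$. When $\lambda$ is not quadratic, they all equal $1/\lambda$ in dimension at most $7$, and this fails in dimension $8$. In particular, a Salem number is the first dynamical degree of a fourfold automorphism with $\lambda_1\neq\lambda_3$ if and only if it is quadratic. We also prove that an automorphism of an odd dimensional complex torus has a non-trivial equivariant holomorphic fibration as soon as one of its dynamical degrees is a Salem number. This answers a question of Oguiso and Truong.
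\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $k$, and let $f$ be a dominant meromorphic selfmap with dynamical degrees $\lambda_p=\lambda_p(f)$. By log-concavity, the ratios $\mu_p=\lambda_p/\lambda_{p-1}$ satisfy
$$\lambda_1=\mu_1\geq\mu_2\geq\dots\geq\mu_k .$$
These are the cohomological Lyapunov multipliers of $f$, which we simply call its \emph{multipliers}. A \emph{Salem number} is a real algebraic integer $\lambda>1$ which is conjugate to $1/\lambda$ and whose remaining conjugates lie on the unit circle. As in \cite{OT}, degree $2$ is allowed.

Oguiso and Truong \cite[Theorem 1]{OT} studied pseudo-automorphisms for which $\lambda_1$ is a Salem number. They proved that $\lambda_1=\lambda_2$ when $k=3$, and that $\lambda_1=\lambda_3$ or $\lambda_1^2=\lambda_2$ when $k=4$. The equality $\lambda_1=\lambda_{k-1}$ says that the last multiplier is $1/\lambda_1$. It fails for $k=5$: take the product of a surface automorphism of dynamical degree $\lambda$ and a threefold automorphism with $\lambda_1<\lambda<\lambda_2$. In this example, however, $1/\lambda$ is still a multiplier. We are led to ask:

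\smallskip
Question 1: Suppose that $\lambda_1(f)$ is a Salem number.

i) When $k=4$, is the alternative $\lambda_1^2=\lambda_2$ needed?

ii) In arbitrary dimension, is $1/\lambda_1$ a multiplier of $f$?
\smallskip

From the case $k=3$, Oguiso and Truong deduced that an automorphism of a complex $3$-torus with Salem $\lambda_1$ preserves a fibration \cite[Theorem 2]{OT}. They showed that this is false in even dimension, and asked \cite[Remark 2]{OT}:

\smallskip
Question 2: Does the fibration theorem hold for complex tori of every odd dimension?
\smallskip

Our first main result treats Question 1 for holomorphic maps, invertible or not, in all dimensions.

\begin{theorem}\label{Main}
Let $f$ be a surjective holomorphic selfmap of a compact K\"ahler manifold $X$ of dimension $k$. Suppose that $\lambda=\lambda_1(f)$ is a Salem number of degree $d$, and let $r$ be the number of indices $p$ with $\mu_p=\lambda$. Then there is a set $I\subset\{r+1,\dots,k\}$ of $r$ elements with the following properties.

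1) The family $(\lambda\mu_p)_{p\in I}$, counted with multiplicities, is invariant under $x\mapsto 1/x$. In particular, $1/\lambda$ is a multiplier whenever $r$ is odd.

2) If $d\geq4$ and $k\leq\max\{7,\,d/2+3\}$, then $\mu_p=1/\lambda$ for all $p\in I$.

3) If $X$ is a complex torus and $k<2d$, then $\mu_p=1/\lambda$ for all $p\in I$.
\end{theorem}

\begin{corollary}\label{Low}
Let $f$ be an automorphism of a compact K\"ahler manifold of dimension $k$, with $\lambda_1$ a Salem number of degree $d$.

1) For every $k$, either $\lambda_1^2=\lambda_2$, or $\lambda_{p-1}=\lambda_1\lambda_p$ for some $p$.

2) If $k=4$ and $d\geq4$, then $\lambda_1=\lambda_3$.

3) If $k=5$ and $d\geq4$, then $\lambda_1=\lambda_4$ or $\lambda_3=\lambda_1\lambda_4$.
\end{corollary}

The next result shows that restrictions on $r$, $d$ and $k$ are necessary.

\begin{theorem}\label{Examples}
Let $\lambda$ be a Salem number of degree $d$, with $d=2$ or $\lambda>4$. There is an automorphism of an abelian variety of dimension $2d$ such that $\lambda_1=\lambda$, $r=2$, and $1/\lambda$ is not a multiplier.

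Consequently, a Salem number is the first dynamical degree of an automorphism of a compact K\"ahler fourfold with $\lambda_1\neq\lambda_3$ if and only if it is quadratic.
\end{theorem}

Thus in Theorem \ref{Main} the number $7$ cannot be replaced by $8$, and the bound for tori is optimal for every $d$. Taking products, we see that the last assertion of part 1) fails for every even $r$.

For pseudo-automorphisms we prove the following. The inequality in part 1) is obtained by the argument of \cite{OT}, and for $k=3,4$ it gives \cite[Theorem 1]{OT}. The independence statement and part 2) are the additions.

\begin{theorem}\label{Pseudo}
Let $f$ be a pseudo-automorphism of a compact K\"ahler manifold of dimension $k\geq3$, with $\lambda_1$ a Salem number.

1) If $\lambda_1\neq\lambda_{k-1}$, then $\lambda_1^2\leq\lambda_{k-2}$, and the numbers $\lambda_1$, $\lambda_{k-1}$ are multiplicatively independent.

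2) If $k=4$ and $f$ has a non-trivial invariant meromorphic fibration, then $\lambda_1=\lambda_3$.
\end{theorem}

Our last main result answers Question 2 affirmatively, under a weaker hypothesis.

\begin{theorem}\label{Tori}
Let $f$ be an automorphism of a complex torus $X$ of odd dimension. If $\lambda_p(f)$ is a Salem number for some $p$, then there is a non-trivial $f$-equivariant holomorphic fibration $X\to Y$ onto a complex torus of even dimension. If $p=1$, it can be chosen so that the induced automorphism of $Y$ has first dynamical degree $\lambda_1(f)$.
\end{theorem}

{\bf Remarks.}

1) Two points are left open. We do not know whether Corollary \ref{Low} 2) holds for pseudo-automorphisms without invariant fibration. Also, for $d\geq6$ and general $X$, we only show that the least dimension in which the conclusion of Theorem \ref{Main} 2) can fail lies between $\max\{8,d/2+4\}$ and $2d$.

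2) The closest later work that we know is the following. Bedford, Cantat and Kim \cite[Section 7]{BCK} also treat $3$-tori. Lo Bianco \cite[Theorem C]{LB} determined the possible moduli of the conjugates of $\lambda_1$ for automorphisms of threefolds. Dang and Herrig \cite{DH} classified dynamical degrees on simple abelian varieties of dimension at most $4$, and Sugimoto \cite{Su} realized every Salem number on a simple abelian variety. Xie \cite{X} proved that the multipliers of a surjective endomorphism of a projective variety are eigenvalues of its action on divisor classes.

\smallskip
To prove Theorem \ref{Main}, we arrange the eigenvalues of $f^*$ into a Galois invariant polytope whose real part is described by the multipliers. The Galois group then carries the face belonging to $\lambda$ to a face belonging to $1/\lambda$. The idea of playing the Galois action against the moduli of eigenvalues comes from \cite{OT}; see also \cite{LB}.

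\section{Multipliers and the action on cohomology}\label{SectionHodge}

{\it In this section and the next, $f$ is a surjective holomorphic selfmap of a compact K\"ahler manifold $X$ of dimension $k$.}

The map $f^*$ is a ring automorphism of $H=H^*(X,\mathbf C)$, and $\lambda_p$ is its spectral radius on $H^{p,p}$. For $a\in\R$, let $H_a$ be the sum of the generalized eigenspaces for the eigenvalues of modulus $e^a$. These spaces are real and compatible with the Hodge decomposition, and $H_aH_b\subset H_{a+b}$. Put
$$\Gamma=\{(p/2,a): H^p\cap H_a\neq0\}\subset\Q\oplus\R .$$
We regard $\Q\oplus\R$ as a vector space over $\Q$. {\it All convex hulls in this paper are taken with rational coefficients.} The purpose of this section is to prove the following auxiliary statement.

\begin{proposition}\label{Zonotope}
The points $(1,\log\mu_p)$ belong to $\Gamma$, and the convex hull of $\Gamma$ is
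$$\Big\{\sum_{p=1}^k u_p\,(1,\log\mu_p): u_p\in[0,1]\cap\Q\Big\}.$$
\end{proposition}

With real coefficients, this description amounts to Dinh's bound on spectral radii \cite{D} and Poincar\'e duality. We need rational coefficients in order to apply Galois automorphisms. As in Serre's argument for polarized maps \cite{Se}, we use a Hodge metric. We deform it by a heat flow until commuting $\mathfrak{sl}_2$-triples appear, like those in the orbit theorem of Cattani, Kaplan and Schmid \cite{CKS}. The proof uses only the hard Lefschetz theorem and the Hodge--Riemann relations.

\subsection{Hodge metrics}
Define a sesquilinear form on $H$ by
$$S(x,y)=i^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_X x\,\overline y\qquad(x\in H^{p,q},\ y\in H).$$
Let $\mathfrak g$ be the Lie algebra of real endomorphisms $Z$ of $H$ with $S(Zx,y)+S(x,Zy)=0$. It contains the multiplication $L_\theta$ by any real $(1,1)$ class $\theta$. It also contains the operators $Y$ and $B$ given by
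$$Y=p-k\ \text{ on }H^p,\qquad B=a-\tfrac12\log\lambda_k\ \text{ on }H_a .$$

Call a real $(1,1)$ class $\omega$ \emph{polarizing} if $L=L_\omega$ satisfies the hard Lefschetz theorem and $S(x,L^{k-p}x)>0$ for all non-zero primitive $x\in H^p$. This is an open condition, and K\"ahler classes satisfy it. For such a class, let $\Lambda\in\mathfrak g$ complete $L,Y$ to an $\mathfrak{sl}_2$-triple, with $[L,\Lambda]=Y$. The element $W=e^Le^{-\Lambda}e^L$ sends $L^jx/j!$ to $(-1)^jL^{n-j}x/(n-j)!$ for primitive $x\in H^{k-n}$. Hence
$$\langle x,y\rangle=S(x,Wy)$$
is a Hermitian inner product. The adjoint of $Z\in\mathfrak g$ is $Z^*=-W^{-1}ZW$; in particular $L^*=\Lambda$. We give $\mathfrak g$ the real inner product $(Z,Z')=\tr(ZZ'^*)$.

Any $N=L_\theta$ commutes with $L$ and has weight $2$ for $\ad Y$. So it is zero or generates a $3$-dimensional representation of $\mathfrak{sl}_2$, and $W$ acts by $-1$ on the weight zero line of that representation. Therefore
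\begin{equation}\label{flat}
N^\flat:=\tfrac12[N,\Lambda]\ \text{ is self-adjoint, and }\ [N^\flat,L]=N .
\end{equation}
Since $[B,L]$ is the multiplication by a real $(1,1)$ class, we may set
$$B_1=[B,L]^\flat,\qquad B_0=B-B_1,\qquad C=[B_0,B_1].$$
The operator $B_0$ commutes with $L$ and $Y$, hence with $\Lambda$ and $W$. So $B_0$ is skew-adjoint, $C$ is self-adjoint, and $[B,B^*]=2C$.

\subsection{A flow of polarizing classes}
Write a K\"ahler class as $\sum_a\theta_a$ with $\theta_a\in H_a\cap H^{1,1}(X,\R)$, and put
$$\omega_t=\sum_a e^{ta^2}\theta_a .$$
Since $[B,L_{\theta_a}]=aL_{\theta_a}$, the operator $L=L_{\omega_t}$ satisfies $\dot L=[B,[B,L]]$. We write $\|\cdot\|_t$ for the norms attached to $\omega_t$.

\begin{lemma}\label{Flow}
The class $\omega_t$ is polarizing for all $t\geq0$, and
$$\frac{d}{dt}\|B\|_t^2=-4\|C\|_t^2 .$$
Moreover, there are real linear automorphisms $A_t$ of $H$ which preserve $S$ and the Hodge decomposition and satisfy $L_{\omega_t}=A_tL_{\omega_0}A_t^{-1}$.
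\end{lemma}

\begin{proof}
Let $[0,t_1)$ be the maximal interval on which $\omega_t$ is polarizing. On it, put $Z=\dot L^\flat$ and solve $\dot A=ZA$ with $A_0=\mathrm{id}$. Then $A_t$ is real and preserves $S$ and the Hodge decomposition. By \eqref{flat}, $A_t^{-1}LA_t$ is constant. Thus $A_t$ is an isometry from $\|\cdot\|_0$ to $\|\cdot\|_t$. Differentiating $\|A_t^{-1}BA_t\|_0^2$ gives
$$\frac d{dt}\|B\|_t^2=2([B,Z],B)=2(Z,[B^*,B])=-4(Z,C).$$

Let $\delta=\ad B_1$. Then $[B,L]=\delta L$ and $\dot L=[B_0,\delta L]+\delta^2L$. Applying $\ad B_0$ and $\delta$ to the identity $[\delta L,\Lambda]=2B_1$, we get
$$[[B_0,\delta L],\Lambda]=2C,\qquad[\delta^2L,\Lambda]=-[\delta L,\delta\Lambda].$$
Hence $Z=C-\frac12[\delta L,\delta\Lambda]$. Expanding $\delta^3[L,\Lambda]=0$ yields
$$3\,\delta[\delta L,\delta\Lambda]=-[\delta^3L,\Lambda]-[L,\delta^3\Lambda].$$
As $B_0$ commutes with $L$ and $\Lambda$, it follows that
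$$\tr\big(C\,[\delta L,\delta\Lambda]\big)=\tr\big(B_0\,\delta[\delta L,\delta\Lambda]\big)=0 .$$
So $(Z,C)=\|C\|_t^2$, which proves the formula on $[0,t_1)$.

In particular $\|B\|_t$ is bounded. Since $\|L\|_t$ and $\|\Lambda\|_t$ are constant, $\|A_t^{-1}\dot A_t\|_0=\|Z\|_t$ is bounded too. If $t_1$ were finite, $A_t$ would converge to an invertible operator as $t\to t_1$. The limit preserves $S$ and the grading and conjugates $L_{\omega_0}$ to $L_{\omega_{t_1}}$. Then $\omega_{t_1}$ would be polarizing, and openness would contradict the choice of $t_1$.
\end{proof}

From now on $L$, $\Lambda$ and all adjoints refer to $\omega_0$. By Lemma \ref{Flow}, the operators $B(t)=A_t^{-1}BA_t$ are bounded and $\int_0^\infty\|C\|_t^2\,dt<\infty$. So along some sequence of values of $t$, they converge to a normal operator $D$. The eigenprojections of $B(t)$ and of $\ad B(t)$ are given by polynomials independent of $t$, so they converge as well. Hence $D$ has the same eigenvalues as $B$ on each $H^{p,q}$, and $D$ is self-adjoint.

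The component of $L$ in the $a$-eigenspace of $\ad B(t)$ is
$$N_a(t)=e^{ta^2}A_t^{-1}L_{\theta_a}A_t .$$
Let $N_a\in\mathfrak g$ be its limit, and discard the indices with $N_a=0$. The $N_a$ commute and have type $(1,1)$, and we have $L=\sum N_a$ and $[D,N_a]=aN_a$.

\begin{lemma}\label{Triples}
Put $Y_a=[N_a,N_a^*]$. Then the $(N_a,Y_a,N_a^*)$ are commuting $\mathfrak{sl}_2$-triples, with $Y=\sum Y_a$ and $2D=\sum aY_a$.
\end{lemma}

\begin{proof}
The self-adjoint part of $B(t)$ is $\frac12[[B(t),L],\Lambda]$, so $2D=[[D,L],\Lambda]$. Also $Y=[L,\Lambda]$ and $\Lambda=\sum N_b^*$. The bracket $[N_a,N_b^*]$ lies in the $(a-b)$-eigenspace of $\ad D$. Taking components in the kernel of $\ad D$ gives the two formulas.

We have $(Y_a,aY-2D)=\tr(N_a^*[aY-2D,N_a])=0$, that is, $\sum_b(a-b)(Y_a,Y_b)=0$. Multiplying by $a$ and summing over $a$, we obtain
$$\sum_{a,b}(a-b)^2(Y_a,Y_b)=0 .$$
Since $[N_a,N_b]=0$, the Jacobi identity gives
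$$(Y_a,Y_b)=\tr\big(N_a^*[N_b,[N_b^*,N_a]]\big)=\|[N_a,N_b^*]\|^2 .$$
Therefore $[N_a,N_b^*]=0$ for $a\neq b$. It follows that $[Y_a,N_a]=[Y,N_a]=2N_a$, and by adjunction $[Y_a,N_a^*]=-2N_a^*$.
\end{proof}

\subsection{Proof of Proposition \ref{Zonotope}}
We use multi-index notation. By Lemma \ref{Triples}, $H$ is a direct sum of spaces with bases $(N^jy)_{0\leq j\leq n}$, where $y$ has pure Hodge type, $N_a^*y=0$ and $Y_ay=-n_ay$. Such a $y$ is primitive of degree $q=k-|n|$. It is an eigenvector of $D$, and we write its eigenvalue as $b-\frac12\log\lambda_k$. Thus $\Gamma$ consists of the points
\begin{equation}\label{box}
(q/2,b)+\sum_aj_a\,(1,a),\qquad 0\leq j\leq n,
\end{equation}
for the various $y$.

The class $L^{|n|}y$ is a positive multiple of $N^ny$, so $S(y,N^ny)\neq0$. Let $y(t)$ be the projection of $y$ to the eigenspace of $B(t)$ with the same eigenvalue. Far enough along our sequence, $S(y(t),N(t)^ny(t))\neq0$. Hence $z=A_ty(t)\in H^q\cap H_b$ satisfies
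$$\int_X z\,\overline z\,\theta^n\neq0 .$$
For $j\leq n$, the classes $\theta^j$ and $z\overline z\theta^j$ are therefore non-zero. They give two points of $\Gamma$ whose midpoint is \eqref{box}, and these two points are distinct if $q>0$.

So every vertex of the convex hull of $\Gamma$ comes from $y=1\in H^0$. For this $y$ we have $b=0$ and $|n|=k$. Let $a_1\geq\dots\geq a_k$ be the list in which each $a$ appears $n_a$ times. Then $(1,a_p)\in\Gamma$, and the convex hull of $\Gamma$ is the sum of the segments from $0$ to $(1,a_p)$. Among its points with first coordinate $p$, the largest second coordinate is $a_1+\dots+a_p$. This value is attained by the non-zero $(p,p)$ class $\theta_{a_1}\cdots\theta_{a_p}$, so it equals $\log\lambda_p$. Hence $a_p=\log\mu_p$. \qed

\section{Proof of Theorem \ref{Main}}

We first introduce the Galois action and prove parts 1) and 3). Part 2) occupies Subsections \ref{SubsectionRank} and \ref{SubsectionSeven}.

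\subsection{Notation}\label{SubsectionNotation}
Let $K\subset\mathbf C$ be a Galois number field containing the eigenvalues of $f^*$ and their moduli. Let $G$ be its Galois group and $c\in G$ the complex conjugation. Write $[x]$ for the class of $x$ in $K^\times\otimes\Q$, with additive notation. Let $E$ be the span of the classes of the eigenvalues of $f^*$. It is a finite dimensional $G$-module. The linear form $\ell[x]=\log|x|$ is $c$-invariant, and it is injective on the fixed space $E^c$.

Let $\Delta\subset\Q\oplus E$ be the convex hull of the points $(p/2,[\chi])$, where $\chi$ is an eigenvalue of $f^*$ on $H^p$. We call the first coordinate the \emph{height}. Since $f^*$ is defined over $\Q$, the polytope $\Delta$ is $G$-invariant. Its $c$-fixed part $\Delta^c$ is also its image under $\frac12(1+c)$, which sends $[\chi]$ to $[|\chi|]$. With $\nu_p=[\mu_p]$, Proposition \ref{Zonotope} therefore says that
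\begin{equation}\label{real}
\Delta^c=\Big\{\sum_{p=1}^k u_p\,(1,\nu_p):0\leq u_p\leq1\Big\}.
\end{equation}
In particular the $\nu_p$ span $E^c$. Their sum is the class of the integer $\lambda_k$, so it lies in $E^G$.

Put $w=[\lambda]$ and $d=2m$. No other conjugate of $\lambda$ has modulus $\lambda$, so $w$ and $\lambda$ have the same stabilizer $G_w$. The orbit of $w$ is thus a set of $2m$ elements,
$$O=\{\pm w_1,\dots,\pm w_m\},\qquad w_1=w .$$
For $x\in O$ let $\mathcal C_x=\{\sigma c\sigma^{-1}:\sigma w=x\}$. The Salem property gives:
\begin{equation}\label{signs}
\text{each element of $\mathcal C_x$ fixes $\pm x$ and negates the rest of $O$.}
\end{equation}
We choose $c_i\in\mathcal C_{w_i}$, with $c_1=c$. Applying $1+c_i$ to a linear relation shows that $w_1,\dots,w_m$ are linearly independent, a fact that goes back to Salem \cite{Sa}. Finally, let $G_0$ be the normal subgroup of $G$ generated by the conjugates of $c$.

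\subsection{Proof of parts 1) and 3)}
By \eqref{real}, $\ell(e)\leq h\log\lambda$ for all $(h,e)\in\Delta$. Equality defines the face
$$F_w=\{(h,e)\in\Delta: e+ce=2hw\}.$$
This face is $G_w$-invariant. Indeed, if $\sigma\in G_w$ and $(h,e)\in F_w$, then $(h,\sigma e)$ and $(h,\sigma ce)$ are points of $\Delta$ whose midpoint $(h,hw)$ lies in $F_w$. So we can define $F_x=\sigma F_w$ for $x=\sigma w\in O$.

The faces $F_w$ and $F_{-w}$ are $c$-invariant. Put
$$I=\{p:(1,\nu_p)\in F_{-w}\}.$$
The face $F_{-w}$ is cut out by a linear form which is non-positive on $\Delta$. So \eqref{real} gives
\begin{equation}\label{face}
F_{-w}^c=\Big\{\sum_{p\in I}u_p\,(1,\nu_p):0\leq u_p\leq1\Big\},
\end{equation}
and the maximal height on $F_{-w}$ is $|I|$. In the same way, the maximal height on $F_w$ is $r$. The two faces are conjugate, hence $|I|=r$.

We next observe that
\begin{equation}\label{disjoint}
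F_w\cap F_{-w}\ \text{ has no point of positive height.}
\end{equation}
If $(h,e)$ were such a point, averaging with $(h,ce)$ would give $(h,hw)\in F_{-w}$. Then $(h,-hw)\in F_w$, which is false. In particular $I\subset\{r+1,\dots,k\}$.

On $F_w$, the map $c$ is $(h,e)\mapsto(h,2hw-e)$. By conjugation, $F_{-w}$ is invariant under $(h,e)\mapsto(h,-2hw-e)$, and so is $F_{-w}^c$. Now apply $\ell$ to \eqref{face}. For each integer $h\leq r$, the largest sum of $h$ of the numbers $\log(\lambda\mu_p)$, $p\in I$, is the negative of the smallest such sum. So this family is symmetric about $0$, which proves 1).

{\it For the rest of the proof, let $s$ be the number of $p\in I$ with $\mu_p\neq1/\lambda$, and suppose that $s>0$.} By 1), $s$ is even and $k\geq2r\geq2s$.

Let $X$ be a torus. Let $\Omega$ be the family of the classes of the $2k$ eigenvalues on $H^1$, and let $\Omega_x$ be the subfamily of those $\alpha$ with $(\frac12,\alpha)\in F_x$. Since $H$ is the exterior algebra of $H^1$, the face $F_x$ is the sum of the segments from $0$ to $(\frac12,\alpha)$, $\alpha\in\Omega_x$. Compare the maximum of $\ell$ at each height with \eqref{face}. We find that $(\alpha+c\alpha)_{\alpha\in\Omega_{-w}}$ is the family $(\nu_p)_{p\in I}$ taken twice. So $2s$ members $\alpha$ of $\Omega_{-w}$ satisfy $\alpha+c\alpha\neq-w$.

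Such an $\alpha$ belongs to no other $\Omega_x$. For $x=w$ this is \eqref{disjoint}. Suppose that $\alpha\in\Omega_x$ with $x\neq\pm w$, and take $c'\in\mathcal C_x$. Then $x-\alpha=c'\alpha$ lies in $c'\Omega_{-w}=\Omega_w$. Hence $(1+c)(x-\alpha)=w$, which means $\alpha+c\alpha=-w$, a contradiction.

By Galois symmetry, each of the $d$ families $\Omega_x$ has at least $2s$ members belonging to no other. Thus $k\geq sd\geq2d$, which proves 3).

\subsection{A lower bound for the dimension}\label{SubsectionRank}
We return to general $X$ and assume $m\geq2$. To prove 2) we must show that $k\geq m+4$ and $k\geq8$.

Choose $p\in I$ with $\beta:=\nu_p+w\neq0$, and let $P$ be the span of $G_w\beta$. For $\sigma\in G_w$ we have $(1,-w+\sigma\beta)\in F_{-w}$. By \eqref{face}, $P^c$ is therefore contained in the span of the $\nu_q+w$, $q\in I$, which has dimension at most $s/2$. If $\sigma w=-w$, then $(1,w+\sigma\beta)\in F_w$, so $c\sigma\beta=-\sigma\beta$.

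Since $\beta\in P^c$, we can choose an irreducible $G_w$-submodule $U\subset P$ with $U^c\neq0$. For $x=\sigma w$ put $U_x=\sigma U$. These spaces have two properties.

\smallskip
(a) Each element of $\mathcal C_x$ acts by $-1$ on $U_{-x}$, preserves $U_x$, and exchanges $U_y$ with $U_{-y}$ for $y\neq\pm x$.

(b) No non-zero vector of $U_x$ is negated by all the elements of $\mathcal C_x$.
\smallskip

Property (a) follows from the previous paragraph and \eqref{signs}. For (b), the vectors of $U$ negated by all of $\mathcal C_w$ form a proper $G_w$-submodule. Put
$$E_i=U_{w_i}\oplus U_{-w_i},\qquad R=E_1+\dots+E_m .$$
Each $E_i$ is a $G_0$-module.

\begin{lemma}\label{Rank}
1) $R$ contains no $G_0$-invariant line, and $\dim R^c\geq m-1$.

2) If $\dim U^c=1$, then $R=\bigoplus_{x\in O}U_x$ and $\dim R^c\geq m$.
\end{lemma}

\begin{proof}
Fix a $G$-invariant inner product on $E$. Let $T\subset E_i$ be an irreducible $G_0$-module. By (a) and (b), for the group generated by $\mathcal C_{w_i}$, the space $U_{-w_i}$ is an isotypic component of $E_i$ and $U_{w_i}$ is the sum of the others. Hence
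$$T=T^+\oplus T^-,\qquad T^\pm=T\cap U_{\pm w_i}.$$
For $j\neq i$, each element of $\mathcal C_{w_j}$ exchanges $T^+$ and $T^-$, and so has trace $0$ on $T$. In particular $\dim T$ is even, and $R$ contains no invariant line.

Let $J(T)$ be the set of those $j$ for which $E_j$ contains a copy of $T$. If $|J(T)|\geq2$, then each element of $\mathcal C_{w_i}$ also has trace $0$ on $T$. It is an involution equal to $-1$ on $T^-$, so it is the identity on $T^+$. Thus, when $|J(T)|\geq2$,
\begin{equation}\label{anti}
c_ic_j=-c_jc_i\ \text{ on }T,\quad\text{for all }i\in J(T)\text{ and }j\neq i .
\end{equation}

1) We claim that $\dim T^c\geq|J(T)\setminus\{1\}|$. We may assume that the right side is positive. Then $c$ has trace $0$ on $T$, so $T^c\neq0$, and there is a non-zero $e\in T$ with $ce=-e$. This settles the case $|J(T)|=1$. Otherwise, by \eqref{anti}, the vectors $c_ie$ with $i\in J(T)\setminus\{1\}$ lie in $T^c$ and are pairwise orthogonal. This proves the claim. Summing over the isomorphism classes of $T$ gives $\dim R^c\geq m-1$.

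2) Each $E_i^c$ is non-zero, so it suffices to prove that the sum of the $E_i$ is direct. This is clear if $|J(T)|=1$ for all $T$. Otherwise, after conjugating by $G$, we have $T\subset E_1$ and some $i\neq1$ in $J(T)$. The vectors of $U$ fixed by all of $\mathcal C_w$ form a $G_w$-submodule containing $T^+$. Hence $U=U^c$ is a line $\Q u$, and $E_1=T$ is an irreducible plane.

If there were a third index $j$, then for $e$ as above, \eqref{anti} would give two orthogonal vectors $c_ie$, $c_je$ in the line $T^c$. So $m=2$, and it remains to exclude $E_1=E_2$. Take $\sigma$ with $\sigma w=w_2$. The vectors $\sigma u$ and $c\sigma u$ lie in the two eigenspaces of $\sigma c\sigma^{-1}$, so they are orthogonal. If $E_1=E_2$, their sum is a rational multiple of $u$ of length $\sqrt2\,|u|$. This is impossible.
\end{proof}

By Lemma \ref{Rank} 1), $R^c$ embeds in $E^c/(\Q w+E^G)$, which is spanned by the images of the $\nu_p$. The images with $p\leq r$ vanish. Those with $p\in I$ span a space of dimension at most $s/2$ and have sum zero. The remaining $k-2r$ images therefore have sum zero too. Hence
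\begin{equation}\label{count}
\dim R^c\leq s/2+\max\{k-2r-1,0\}.
\end{equation}

Case 1: $s\geq4$. Then $k\geq2s\geq8$, and \eqref{count} gives $m-1\leq s/2+k-2s\leq k-6$. Both required inequalities hold.

Case 2: $s=2$. Then $U^c=P^c=\Q\beta$. Lemma \ref{Rank} 2) and \eqref{count} give $k\geq m+2r\geq m+4$. The only situation still to be excluded is $r=s=2$ with $k\in\{6,7\}$.

\subsection{Dimensions $6$ and $7$}\label{SubsectionSeven}
Put $\Delta_2=\{e:(2,e)\in\Delta\}$. We need a consequence of the Hodge index theorem, of the kind used in \cite{LB}.

\begin{lemma}\label{Double}
Suppose that $2\nu_p\notin\Delta_2$. If $e\in G\nu_p$ and $ce\neq e$, then $e+ce\in\Delta_2$.
\end{lemma}

\begin{proof}
A real Hodge substructure of $H^2$ on which the cup product vanishes has dimension at most $1$. Indeed, it has no $(2,0)$ part by the Hodge--Riemann relations, and the Hodge index form on $H^{1,1}(X,\R)$ is Lorentzian.

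By Proposition \ref{Zonotope}, $f^*$ has an eigenvalue $\chi$ of modulus $\mu_p$ on $H^2$. By hypothesis, it has no eigenvalue of modulus $\mu_p^2$ on $H^4$. So $H^2\cap H_{\log\mu_p}$ is a line, and $\chi=\pm\mu_p$. Thus $e=[\chi']$ for a non-real conjugate $\chi'$ of $\chi$. The generalized eigenspaces of $\chi'$ and $\overline{\chi'}$ in $H^2$ span a real Hodge substructure of dimension at least $2$. Neither $\chi'^2$ nor its complex conjugate is an eigenvalue on $H^4$, since $\chi^2$ is not. Hence $|\chi'|^2$ is one.
\end{proof}

Suppose that $r=s=2$ and $k\in\{6,7\}$. The family $(\nu_p)$ consists of
\begin{equation}\label{four}
w,\quad w,\quad -w+\beta,\quad -w-\beta
\end{equation}
and two or three further members. By Lemma \ref{Rank} 2), there is a $G$-invariant rational inner product on $E$ for which the $U_x$ are pairwise orthogonal and $|\beta|=1$. By Lemma \ref{Rank} 1), $R$ is orthogonal to $O$. Choose $\sigma$ with $\sigma w=w_2$, and put
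$$c'=\sigma c\sigma^{-1},\qquad\gamma=\sigma\beta,\qquad\phi=\langle\,\cdot\,,\beta\rangle,\qquad\psi=\langle\,\cdot\,,\gamma+c\gamma\rangle .$$

The forms $\phi$ and $\psi$ are $c$-invariant. So by \eqref{real}, the maximum of a linear combination of them on $\Delta$ at integer height $h$ is the sum of its $h$ largest values on the $\nu_p$.

By (a), we have $cc'\beta=-c'\beta$ and $c'c\gamma=-c\gamma$. Together with $c\beta=\beta$ and $c'\gamma=\gamma$, this shows that $(cc')^2$ negates $\beta$, $\gamma$ and $c\gamma$. Since $(cc')^2$ preserves $\Delta$, every linear combination of $\phi$ and $\psi$ takes a symmetric family of values on the $\nu_p$. Using a generic combination, we see that the family of points $(\phi(\nu_p),\psi(\nu_p))$ is symmetric about the origin.

The members \eqref{four} give $(0,0)$ twice and $(\pm1,0)$. So two further members $\nu^+,\nu^-$ give opposite points $\pm(a,b)$, and the last one, if $k=7$, gives $(0,0)$. As $\psi$ is non-zero on $E^c$, we may assume $b>0$. Thus
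\begin{equation}\label{bounds}
|\phi|\leq1+|a|\quad\text{and}\quad|\psi|\leq b\qquad\text{on }\Delta_2 .
\end{equation}

Lemma \ref{Double} applies to $\nu^+$, because $\psi(2\nu^+)>b$. It also applies to $-w\pm\beta$, because $(2,-2w)$ is the only point of height $2$ in $F_{-w}^c$. Note that $\sigma^{-1}c\gamma\in U_{-w}$ is negated by $c$, so it is orthogonal to $E^c$. We now use the lemma three times.

\smallskip
(i) Take $e=\sigma(-w\pm\beta)=-w_2\pm\gamma$. We get $\pm(\gamma+c\gamma)\in\Delta_2$. The values of $(\phi,\psi)$ on $\gamma+c\gamma$ are $(0,2)$, so $b\geq2$.

(ii) Take $e=\sigma\nu^+$. Then $\langle e,\gamma\rangle=a$ and $\langle e,c\gamma\rangle=0$. If $a\neq0$, then $ce\neq e$ and $\psi(e+ce)=2a$. So in all cases $b\geq2|a|$.

(iii) Take $e=\sigma^{-1}\nu^+$. Then $\phi(e)=b/2$ and $\langle e,\sigma^{-1}c\gamma\rangle=b/2\neq0$. Hence $ce\neq e$, and $b\leq1+|a|$ by \eqref{bounds}.
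\smallskip

These inequalities force $|a|=1$ and $b=2$. Write $\gamma+c\gamma=\sum u_p\nu_p$ with $0\leq u_p\leq1$ and $\sum u_p=2$. Applying $\psi$ shows that $\nu^+$ has coefficient $1$ and $\nu^-$ has coefficient $0$. Applying $\phi$ then shows that $-w-a\beta$ has coefficient $1$. The same argument applies to $-(\gamma+c\gamma)$, and we obtain
$$\gamma+c\gamma=\nu^+-w-a\beta,\qquad-(\gamma+c\gamma)=\nu^--w+a\beta .$$
So $\nu^++\nu^-=2w$. But $r=2$, so $\nu^+$ and $\nu^-$ are the classes of multipliers smaller than $\lambda$. This contradiction completes the proof of Theorem \ref{Main}. \qed

\subsection{Proof of Corollary \ref{Low}}
If $\lambda_1^2\neq\lambda_2$, then $r=1$, and 1) follows from Theorem \ref{Main} 1).

Let $k\in\{4,5\}$ and $d\geq4$. The multipliers consist of $r$ copies of $\lambda$, $r$ copies of $1/\lambda$, and $k-2r$ others, which are smaller than $\lambda$ and have product $1$. If there are at most two others, they all exceed $1/\lambda$. Then $\mu_k=1/\lambda$, that is, $\lambda_1=\lambda_{k-1}$. If there are three, then $k=5$ and at most one of them is $\leq1/\lambda$. So $\mu_5=1/\lambda$ or $\mu_4=1/\lambda$. \qed

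\section{Examples and pseudo-automorphisms}

\subsection{Proof of Theorem \ref{Examples}}
For $a\in\Z[\lambda]$, the ring $\Z[\lambda][t]/(t^2-at+\lambda)$ is a free $\Z$-module of rank $2d$. The element $t$ is a unit in it, since $t(a-t)=\lambda$. Multiplication by $t$ gives a matrix in $\mathrm{GL}_{2d}(\Z)$, and so an automorphism $f$ of the $2d$-th power of any elliptic curve. The multipliers of $f$ are the numbers $|\alpha|^2$, where $\alpha$ runs over the roots of the $d$ conjugates of the polynomial $t^2-at+\lambda$.

Suppose that $\lambda>4$, and take $a=1$. The roots of $t^2-t+\lambda$ are non-real, so they give the multiplier $\lambda$ twice. The roots of $t^2-t+1/\lambda$ are distinct, lie in $(0,1)$ and have product $1/\lambda$. So neither has square $1/\lambda$. Every other root satisfies $|\alpha||1-\alpha|=1$. Hence $\frac12<|\alpha|<2$, and $1/\lambda<|\alpha|^2<\lambda$. Thus $f$ has the required properties.

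The only remaining quadratic Salem numbers are $2+\sqrt3$ and $(3+\sqrt5)/2$. Take $a=2$ and $a=2-\lambda$ respectively. In both cases $t^2-at+\lambda$ has non-real roots, and the conjugate polynomial has two distinct positive roots. The larger root is $1.855\ldots$ in the first case and $1.331\ldots$ in the second, while $\sqrt\lambda$ is $1.931\ldots$ and $1.618\ldots$. We conclude as before.

For $d=2$ these examples are fourfolds with $1/\lambda_3=\mu_4\neq1/\lambda$. Together with Corollary \ref{Low} 2), this gives the last assertion. \qed

\smallskip
For instance, the companion matrix of $t^4-2t^3+6t^2-5t+1$ gives a fourfold automorphism with $\lambda_1=(5+\sqrt{21})/2$, $\lambda_2=\lambda_1^2$ and $\lambda_3>\lambda_1$.

\subsection{Proof of Theorem \ref{Pseudo}}
Removing an analytic set of codimension at least $2$ does not change $H^2(X,\Q)$. So the action of $f^*$ on this space is compatible with iteration, and its inverse is $(f^{-1})^*$. Its spectral radius on $H^{1,1}$ is $\lambda=\lambda_1$, which is an eigenvalue \cite[Sections 1 and 2]{OT}. Its spectral radius on $H^{2,0}$ is at most $\sqrt{\lambda_2}\leq\lambda$. Indeed, for a holomorphic $2$-form $\eta$ and a K\"ahler form $\omega$, there is a constant $M$ such that for all $n\geq0$,
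$$\int_X(f^n)^*(\eta\wedge\overline\eta)\wedge\omega^{k-2}\leq M\int_X(f^n)^*\omega^2\wedge\omega^{k-2}.$$
The same statements hold for $f^{-1}$, and $\lambda_p(f^{-1})=\lambda_{k-p}$. Thus $\lambda$ and $1/\lambda_{k-1}$ are eigenvalues of $f^*$ on $H^2$, of largest and smallest modulus respectively.

1) The conjugate $1/\lambda$ is also an eigenvalue of $f^*$, so $\lambda\neq\lambda_{k-1}$ means $\lambda<\lambda_{k-1}$. Truong \cite[Theorem 1]{T} proved that for a $1$-stable map $g$, such as $f^{-1}$, every eigenvalue on $H^{1,1}$ other than $\lambda_1(g)$ has modulus at most $\sqrt{\lambda_2(g)}$. We have just seen the same bound on $H^{2,0}$. Since $\lambda$ is an eigenvalue of $(f^{-1})^*$, we get $\lambda^2\leq\lambda_{k-2}$.

Suppose that $\lambda_{k-1}^a=\lambda^b$ for positive integers $a,b$. A Galois automorphism sending $\lambda$ to $1/\lambda$ then sends $1/\lambda_{k-1}$ to an eigenvalue of $f^*$ of modulus $\lambda_{k-1}>\lambda$. This is impossible.

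2) Suppose that $\lambda\neq\lambda_3$. By 1) and log-concavity, the multipliers are
$$\lambda,\quad\lambda,\quad\lambda_3/\lambda^2,\quad1/\lambda_3 .$$
As $\lambda$ and $\lambda_3$ are multiplicatively independent, no non-empty proper subfamily has product $1$.

Let $\pi:X\dashrightarrow Y$ be a dominant meromorphic map to a compact K\"ahler manifold, with $\pi\circ f=g\circ\pi$ and $0<l=\dim Y<4$. By \cite{DNT},
$$\lambda_p(f)=\max_j\lambda_j(g)\,\lambda_{p-j}(f|\pi),$$
where both sequences on the right are log-concave, start with $1$ and have all terms $\geq1$. Hence the multipliers of $g$ form a subfamily of those of $f$. Their product is $\lambda_l(g)$, which equals $1$ by the case $p=4$. This is a contradiction. \qed

\section{Complex tori of odd dimension}

This section does not use Proposition \ref{Zonotope}. We first prove a statement on degrees of algebraic numbers, and then deduce Theorem \ref{Tori}.

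\subsection{A divisibility property}
Let $\lambda$ be any Salem number, and let $K\subset\mathbf C$ be a Galois number field containing it. Define $G$, $G_0$, $w_i$ and $c_i$ as in Subsection \ref{SubsectionNotation}, and put $V=\bigoplus\Q w_i$. The $G$-module $V$ is irreducible, because $\frac12(1+c_i)$ is the projection onto $\Q w_i$ and $G$ permutes these lines transitively.

\begin{lemma}\label{Parity}
Let $\alpha\in K^\times$, and suppose that the $G$-module generated by $[\alpha]$ contains a copy of $V$. Then either $\deg\alpha$ is divisible by $4$, or $\deg\alpha$ is even and $\alpha$ has a real conjugate.
\end{lemma}

\begin{proof}
There is an equivariant map from this module onto $V$. Let $v\neq0$ be the image of $[\alpha]$. The stabilizer of $\alpha$ fixes $v$, so $|Gv|$ divides $\deg\alpha$.

Case 1: $v$ has two non-zero coordinates, say along $w_i$ and $w_j$. By \eqref{signs}, $G_0$ acts on $V$ by sign changes, and $c_i$, $c_j$ act on these two coordinates with signs $(+,-)$ and $(-,+)$. So $|G_0v|$ is a power of $2$ which is at least $4$. Since $G_0$ is normal in $G$, this number divides $|Gv|$.

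Case 2: $v$ is a multiple of some $w_i$. Then the stabilizer of $\alpha$ fixes a conjugate $\lambda'$ of $\lambda$, so $\Q(\lambda')\subset\Q(\alpha)$. The field $\Q(\lambda')$ has even degree and has a real embedding. If $[\Q(\alpha):\Q(\lambda')]$ is even, then $4$ divides $\deg\alpha$. If it is odd, the real embedding extends to a real embedding of $\Q(\alpha)$.
\end{proof}

\subsection{Proof of Theorem \ref{Tori}}
Write $f$ as a group automorphism $h$ followed by a translation. Let $\Phi\in\Z[t]$ be the characteristic polynomial of $h$ on $H_1(X,\Z)$, and let $K$ be its splitting field. The Salem number $\lambda=\lambda_p(f)$ is a product of roots of $\Phi$. So $V$ lies in the sum of the $G$-modules generated by the classes of these roots. Since $V$ is irreducible, some root $\alpha$ satisfies the hypothesis of Lemma \ref{Parity}. If $p=1$, we take a root with $\alpha\overline\alpha=\lambda$.

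Write $\Phi=P^nQ$, where $P$ is the minimal polynomial of $\alpha$ and $Q$ is prime to $P$. The polynomial $\Phi$ is the product of the characteristic polynomial of $h$ on the tangent space and its complex conjugate. So its real roots have even multiplicity. In both cases of Lemma \ref{Parity}, the degree of $P^n$ is therefore divisible by $4$. Since $\deg\Phi=2\dim X\equiv2\pmod4$, the polynomial $Q$ is not constant.

Let $Z$ be the identity component of the kernel of $Q(h)$. It is an $h$-invariant complex subtorus of dimension $\frac12\deg Q$, so $0<\dim Z<\dim X$. The quotient map $X\to Y=X/Z$ is thus a non-trivial $f$-equivariant holomorphic fibration. The induced automorphism has characteristic polynomial $P^n$ on $H_1(Y,\Z)$. Hence $\dim Y$ is even, and when $p=1$ its first dynamical degree is $|\alpha|^2=\lambda_1(f)$. \qed

\end{document}
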